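\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oh}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{inv}{Invariants}

\title{Time-Optimal Parallel Bulk Operations on Sorted Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor and for all $m\ge k$ and $p$, the time that $p$ processors need for a sorted batch of $k$ searches, insertions and deletions on $m$ comparable keys. On a CRCW PRAM it equals the time for locating the batch in a static sorted array. On a CREW PRAM it is larger by an additive $\Theta(\log k)$. The upper bounds are deterministic, hold in the worst case, use linear space, and extend to union, intersection and (symmetric) difference. In particular, the optimal work $\Oh(k\log\frac mk)$ can be achieved in time $\Oh(\log\frac mk+\log\log k)$, where previous solutions take $\Oh(\log m)$.
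\end{abstract}

\section{Introduction}

A sorted sequence stores a set of comparable keys under searches, insertions and deletions. A standard way to use it in parallel is the \emph{bulk operation}, which applies a sorted batch of $k$ operations to a set of $m\ge k$ keys. Akhremtsev and Sanders \cite[Theorem~4]{AS} gave bulk updates for $(a,b)$-trees that take time $\Oh(\frac kp\log\frac mk+\log p+\log m)$ on a CREW PRAM with $p$ processors (PEs). The first term is optimal. The additive $\log m$ is common to all later solutions that we know of, although a PRAM can locate a batch in a \emph{static} array much faster.

We show that a dynamic set can be as fast as a static array. Throughout, $\log x$ stands for $\max\{1,\log_2x\}$. Let
\[
T(m,k,p)=\frac kp\log\frac mk+\frac{\log(m/k)}{\log(p/k)}+\log\frac{\log k}{\log(p/k)} .
\]
Our main result is that a bulk operation has complexity
\[
\Theta(T(m,k,p))\ \text{ on a CRCW PRAM}\qquad\text{and}\qquad\Theta(T(m,k,p)+\log k)\ \text{ on a CREW PRAM.}
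\]
One deterministic linear space data structure attains both bounds in the worst case, even if $k$ and $p$ change from batch to batch. On a CRCW PRAM we thus get optimal work in time $\Oh(\log\frac mk+\log\log k)$, which is $\Oh(\log\log m)$ for $k\ge m/\log^{\Oh(1)}m$. We get constant time for $p\ge km^{\varepsilon}$. If there are no deletions and only new keys are inserted, the work-optimal bound $\Oh(\log\frac mk+\log\log k)$ also holds on a CREW PRAM, the model of \cite{AS}.

The data structure is built from sorted arrays and is not a balanced tree. It does not offer the logarithmic time split and join of \cite{AS}, and we leave open whether these can be added. It also keeps no exact sizes or ranks. This is unavoidable: the size after $k$ deletions reveals the parity of $k$ bits, which takes time $\Omega(\log k/\log\log k)$ with $k^{\Oh(1)}$ PEs \cite{BH89}. Our results are theoretical, and we report no experiments.

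Section~\ref{sec:prelim} collects the tools for arrays. Section~\ref{sec:journal} presents the \emph{journal}, an append-only collection of intervals. In Section~\ref{sec:bulk} we record in a journal the gaps between neighboring keys that an update creates, so that no update has to rebalance anything. Section~\ref{sec:lower} proves the lower bounds and Section~\ref{sec:two} treats operations on two sets.

\subsection*{Related Work}

Brown and Tarjan \cite{BT} merge balanced trees in optimal sequential time $\Oh(k\log\frac mk)$. Paul, Vishkin and Wagener \cite{PVW} update 2-3 trees in time $\Oh(\log m+\log k)$ with $k$ PEs. Blelloch, Ferizovic and Sun \cite{BFS} obtain optimal work with span $\Oh(\log k\log m)$ for several balancing schemes. After \cite{AS}, optimal work with span $\Oh(\log m)$ was achieved with binary forking \cite{BFGS}, with queued memory contention \cite{Lim}, and by simple randomized algorithms for treaps \cite{DD}. These papers use models weaker than the PRAM, and our results do not carry over to them. The recent B$^+$-trees of Men et al.\ \cite{MGSX} aim at I/O efficiency and have polylogarithmic span.

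Sublogarithmic bounds are known for related problems. Valiant \cite{Val}, Borodin and Hopcroft \cite{BoH} and Kruskal \cite{Kru} merge arrays in doubly logarithmic time. Pinotti and Pucci \cite{PP} extract the $k$ smallest keys of a priority queue in time $\Oh(\log\frac mk+\log\log k)$. Randomized hashing gives very fast parallel dictionaries without order \cite{BDH}.

We build on several known techniques. The journal combines the logarithmic method \cite{BS}, its deamortization \cite{Ove} and fractional cascading \cite{CG}, as does the lookahead array of Bender et al.\ \cite{COLA}. Skipping levels of a cascade with many PEs is due to Tamassia and Vitter \cite{TV}, and we do it with the jump pointers of Myers \cite{Mye}. Merging in constant time with the help of samples comes from Cole \cite{Cole}. Obsolete data is removed by global rebuilding \cite{Ove}. What we add is a way to maintain such a cascade under batches of arbitrary sizes within the time of a constant number of static searches.

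\section{Preliminaries}\label{sec:prelim}

Keys can be copied and compared in constant time, and nothing else can be done with them. CRCW means \textsc{Common} CRCW. Words have $w=\Omega(\log(m+p))$ bits and support the usual arithmetic, shifts and $\lfloor\log_2\cdot\rfloor$. We use a fixed table of $\Oh(w)$ constants, and uninitialized arrays can be allocated and released in constant time. An algorithm for $p'$ PEs runs on $p$ PEs with slowdown $\lceil p'/p\rceil$. Constant factors in the arguments change $T$ only by a constant factor, so we round sizes to powers of two where convenient. We write
\[
\tau(n,p)=\frac np+\log\frac{\log n}{\log(p/n)}=\Theta(T(n,n,p)).
\]
The \emph{position} of $z$ in a sorted array is the number of entries $\le z$.

\paragraph{Merging, Filling and Compaction.}
\emph{Merging} two sorted arrays includes finding the position of every entry in the other array. \emph{Filling} an array gives each unmarked entry a copy of the nearest marked entry to its left (or right). \emph{Compaction} turns an array with $r$ marked entries into an array of length at most $cr$, for an absolute constant $c\ge1$. The result lists exactly the marked entries, in order, possibly with repetitions.

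We use two results of Goldberg and Zwick \cite{GZ}. Call $b_1,\dots,b_n$ \emph{consistent $\lambda$-approximate prefix sums} of the nonnegative integers $a_1,\dots,a_n$ if $b_i-b_{i-1}\ge a_i$ (with $b_0=0$) and $b_i\le(1+\lambda)\sum_{j\le i}a_j$. For bits $a_i$ and $\lambda=o(1)$, a CRCW PRAM computes such sums in time $\Oh(n/p+\log\log n)$. For $(\log n)$-bit integers and $\lambda=1/\log n$, it computes them in constant time with $\Oh(n^{3/2})$ work and space (\cite[Theorem~4.2]{GZ}; see also \cite{KSS}).

\begin{lemma}\label{lem:prim}
For arrays of length $n$, merging takes time $\Oh(\tau(n,p))$ on a CREW PRAM. Filling and compaction take time $\Oh(\tau(n,p))$ on a CRCW PRAM and $\Oh(n/p+\log n)$ on a CREW PRAM.
\end{lemma}

\begin{proof}
The last bound follows from ordinary prefix sums. For $p\le4n$ we have to achieve $\Oh(n/p+\log\log n)$. This is known for merging \cite{Kru} and for filling, a special case of all nearest smaller values \cite{BSV}. For compaction, we place the marked entries by approximate prefix sums and fill the holes. Now let $q=p/n>4$. We adapt the usual doubly logarithmic schemes.

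To merge $X$ and $Y$, break ties consistently, and let $X_d$ and $Y_d$ consist of every $d$-th entry, for a power of two $d$. Suppose $X_d$ and $Y_d$ are merged, which is trivial for $d>n$. Let $d'\ge1$ be the least power of two with $d/d'\le d'q$. Then each entry of $X_{d'}$ and $Y_{d'}$ can have $d/d'$ PEs, and the following takes constant time. Each $y\in Y_d$ finds its position in $X_{d'}$ among $d/d'$ candidates. Each $x\in X_{d'}$ copies the position in $Y_d$ of the last entry of $X_d$ that is $\le x$ (or $0$). Then each $y\in Y_d$ overwrites this number with its own index for those $x$ that lie between $y$ and the next entry of $X_d\cup Y_d$. Now every $x$ knows its position in $Y_d$ and refines it to its position in $Y_{d'}$. We do the same with $X$ and $Y$ exchanged. Each round halves $\log_2(dq)$, up to rounding, until $d=1$.

For filling and compaction, a group of $G$ entries owns $Gq$ PEs. We cut it into $d\approx(Gq)^{1/3}$ subgroups of size $\max\{1,G/d\}=\Oh(d^2)$ and recurse. The recursion has depth $\Oh(\log(\log n/\log q))$. For filling, $d^3$ PEs find in constant time, for each subgroup, the nearest subgroup that has a marked entry. For compaction, each subgroup returns a length and increasing offsets within this length for its marked entries. We pad the $d$ lengths with zeros to an array of size $\Theta(d^2)$, compute consistent $\Oh(1/\log d)$-approximate prefix sums with $\Oh(d^3)$ PEs, and add them to the offsets. The errors are dominated by a geometric series, so the final length is $\Oh(r)$. At the end we fill the holes.
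\end{proof}

\begin{lemma}\label{lem:search}
On a CREW PRAM:
\begin{enumerate}
\item[(a)] The positions of $k$ sorted keys in a sorted array of length $m\ge k$ can be found in time $\Oh(T(m,k,p))$.
\item[(b)] Suppose a prefix of the merge of $\Oh(1)$ sorted arrays has been written, each entry with its positions in all inputs. Then the next $d$ entries can be written in the same form in time $\Oh(\tau(d,p))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Merge the keys with $k$ evenly spaced entries. Each key is then confined to $\Oh(m/k)$ entries and finishes by $\max\{2,p/k\}$-ary search.
(b) The last written entry tells us where to continue in each input. Merge the next $d$ entries of all inputs pairwise and keep the $d$ smallest.
\end{proof}

\paragraph{Short Sums.}
The next lemma is a PRAM form of the constant depth addition of logarithmically many numbers \cite{CSV}.

\begin{lemma}\label{lem:sum}
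Suppose the sum of $n$ nonnegative integers of $\Oh(n)$ bits fits into a word. Then $q\ge n^4$ PEs of a CRCW PRAM can compute it in time $\Oh(\log(n/\log q))$.
\end{lemma}

\begin{proof}
Let $b=\max\{1,\lfloor\varepsilon\sqrt{\log q}\rfloor\}$ for a small constant $\varepsilon$. Cut the input into tiles of $b^2$ numbers and $b^2$ bit positions. There are $\Oh((1+n/b^2)^2)$ tiles, and each gets $\Omega(\sqrt q)$ PEs. These suffice to try all $2^{\Oh(b^2)}$ sequences of $\Oh(b)$ numbers with $\Oh(b)$ bits, and to test them against local equations in constant time.

View the numbers in a tile as having $b$ digits to the base $2^b$. Guessing the partial sums adds $b$ numbers of $\Oh(b)$ bits, so two rounds give the sum of each digit column. Guessing the $b$ carries and the $b$ output digits then gives the sum of the tile. Finally, we add the shifted tile sums along a binary tree.
\end{proof}

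\section{Parallel Journal}\label{sec:journal}

A \emph{point} is a pair $(x,\iota)$ of a key and some $\iota\in\mathbb Z\cup\{\pm\infty\}$. Points are ordered lexicographically. The points $x^-=(x,-\infty)$ and $x^+=(x,+\infty)$ are \emph{query points}.

A journal has \emph{slots} $0,1,2,\dots$ and a \emph{clock} $n$. A slot is empty or holds a \emph{record} $[a,b)$ with keys $a\le b$. Slots $\ge n$ are empty, and slots below $n$ never change. The record in slot $t$ has the \emph{endpoints} $(a,2t)$ and $(b,2t+1)$, so all endpoints are distinct. It \emph{covers} the points $z$ with $(a,2t)\le z<(b,2t+1)$. Thus it covers $x^+$ iff $a\le x<b$, and $x^-$ iff $a<x\le b$. Records in higher slots are \emph{newer}. A \emph{run} is a sequence of records with $a_1\le b_1\le a_2\le b_2\le\cdots$.

A journal has a fixed \emph{height} $h$, and its clock must stay below $8\cdot2^h$. An operation has a parameter $\ell$ with $1\le\ell\le h$, and we write
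\[
K=2^\ell,\qquad L=h-\ell+1,\qquad q=p/K,\qquad R=\frac{KL}p+\frac L{\log q}+\tau(K,p)=\Theta(T(2^h,K,p)).
\]

\begin{theorem}\label{thm:journal}
A journal needs $\Oh(2^h)$ words and can be created in time $\Oh(1+h/p)$. The following operations take time $\Oh(R)$ on a CRCW PRAM and $\Oh(R+\log\log K)$ on a CREW PRAM.
\begin{itemize}
\item \textup{\texttt{Append}} stores a run of at most $K$ records in consecutive new slots. It advances the clock by at least $K$ and by less than $7K$.
\item \textup{\texttt{Query}} takes $\Oh(K)$ sorted query points and returns $\Oh(L)$ fields for each. The nonempty fields name distinct records that cover the point. They include the newest such record, if there is one.
\end{itemize}
\end{theorem}

The cost of an operation pays for the levels $\ell,\dots,h$ one by one, but not for the levels below $\ell$. We describe the levels in Section~\ref{sec:levels}, search the upper ones in Section~\ref{sec:locate}, collapse the lower ones in Section~\ref{sec:complete}, and assemble the operations in Section~\ref{sec:ops}.

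\subsection{Blocks and Catalogs}\label{sec:levels}

For $0\le i\le h$, the \emph{block} $B_{i,j}$ is the sorted array of the endpoints of the records in the slots $[j2^i,(j+1)2^i)$. It is empty for $j<0$. The \emph{value} of an entry is the highest of these slots whose record covers the entry, or $-1$ if there is none. Position $0$ has value $-1$. Hence the value at the position of any point $z$ names the newest record of the block that covers $z$. We obtain $B_{i,j}$ by merging $B_{i-1,2j}$ and $B_{i-1,2j+1}$, taking the larger of the two values at each entry.

The \emph{catalog} $C_{i,j}$ is the merge of
\begin{itemize}
\item its four or five \emph{own blocks} $B_{i,j'}$ with $2\lfloor j/2\rfloor-8\le j'\le j-5$, and
\item its \emph{sample}, consisting of every fourth entry of its \emph{parent} $C_{i+1,\lfloor j/2\rfloor}$ (empty for $i=h$).
\end{itemize}
The own blocks span the slots $[(\lfloor j/2\rfloor-4)2^{i+1},(j-4)2^i)$. The sample stems from earlier slots, so the entries of a catalog are distinct. Since $|B_{i,j}|\le2\cdot2^i$, downward induction on $i$ gives $|C_{i,j}|\le10\cdot2^i+\frac14\cdot20\cdot2^{i+1}=20\cdot2^i$. Every catalog entry stores its positions in the own blocks and in the sample. It also stores a jump pointer, defined in Section~\ref{sec:locate}. For position $0$ all these fields are $0$.

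Let $n_i=\lfloor n/2^i\rfloor$. Between operations we maintain the following for every level $i$.

\begin{inv}\leavevmode
\begin{enumerate}
\item The blocks $B_{i,j}$ with $n_i-9\le j\le n_i-3$ and the catalogs $C_{i,n_i}$ and $C_{i,n_i+1}$ are stored completely.
\item The first $20\,(n\bmod2^i)$ entries of $B_{i,n_i-2}$ and of $C_{i,n_i+2}$ are written (all entries, if there are fewer).
\item No record is in a slot $\ge n-4$.
\end{enumerate}
\end{inv}

All these arrays depend only on slots below $n$. Each level keeps its $\Oh(1)$ arrays in cyclic buffers, which gives the space bound. For $n=0$ we only have to set $\Oh(h)$ lengths and fields.

The inputs of the two unfinished arrays are among those of Invariant~1. For the block ($i\ge1$) they are $B_{i-1,2n_i-4}$ and $B_{i-1,2n_i-3}$, and $n_{i-1}\in\{2n_i,2n_i+1\}$. For the catalog they are blocks $B_{i,j}$ with $n_i-7\le j\le n_i-3$ and the parent $C_{i+1,n_{i+1}+1}$. Likewise, the parent of a completely stored catalog is completely stored. When $n_i$ increases, Invariant~2 says that both arrays are finished.

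The catalogs $C_i=C_{i,n_i}$ form the \emph{chain}, in which $C_{i+1}$ is the parent of $C_i$. The own blocks of $C_i$ span the slots $[(n_{i+1}-4)2^{i+1},(n_i-4)2^i)$. As $n<8\cdot2^h$, we obtain:
\begin{equation}\label{eq:partition}
\parbox{0.85\linewidth}{The own blocks of $C_\ell,\dots,C_h$ partition the slots below $(n_\ell-4)K$, and those of $C_0,\dots,C_{\ell-1}$ partition the slots $[(n_\ell-4)K,\,n-4)$.}
\end{equation}

\subsection{Fast Access to the Upper Levels}\label{sec:locate}

Fix a catalog and its ancestors, and let $\pi_i(z)$ be the position of $z$ in the one on level $i$. For an index $u$ of a catalog, let $f(u)$ be four times the position of entry $u$ in the sample. Then
\begin{equation}\label{eq:step}
f(\pi_i(z))=4\lfloor\pi_{i+1}(z)/4\rfloor ,
\end{equation}
so three comparisons lead from $\pi_i(z)$ to $\pi_{i+1}(z)$. Write $f^d$ for the composition of these maps along $d$ levels. Each map is monotone and satisfies $f(u+e)\le f(u)+4e$. By induction on $d$,
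\begin{equation}\label{eq:window}
0\le\pi_{i+d}(z)-f^d(\pi_i(z))<4^d .
\end{equation}

\paragraph{Jump Pointers.}
Identify the levels $0,\dots,h-1$ with the last $h$ nodes in the preorder of a complete binary tree. Let $J(i)\le h$ be $i$ plus the size of the subtree of $i$. If $i$ is a leaf then $J(i)=i+1$, and otherwise $J(i)=J(J(i+1))$. The difference $J(i)-i$ depends only on $h-i$, and we read it from a table.

Let $y$ be entry $u$ of a catalog on level $i<h$. Its \emph{jump pointer} $g(u)$ may be any index with
\[
f^{J(i)-i}(u)\le g(u)\le\pi_{J(i)}(y).
\]
By \eqref{eq:window}, the exact position $\pi_{J(i)}(y)$ is a valid choice. Moreover, every $z$ with $\pi_i(z)=u$ satisfies $g(u)\le\pi_{J(i)}(z)<g(u)+4^{J(i)-i}$.

A valid pointer can be computed in constant time from the ancestors. If $i$ is a leaf, take $f(u)$. Otherwise follow $f(u)$ to level $i+1$ and then follow two jump pointers. The lower bound on $g(u)$ holds because $f$ is monotone. The upper bound holds because no pointer leads to a larger point.

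\begin{lemma}\label{lem:locate}
The positions of $\Oh(K)$ sorted points in all of $C_\ell,\dots,C_h$ can be found in time $\Oh(R)$ on a CREW PRAM.
\end{lemma}

\begin{proof}
If $q\ge L^2$, we apply Lemma~\ref{lem:search}(a) to each catalog separately with $p/L\ge K\sqrt q$ PEs. Replacing $q$ by $\sqrt q$ costs only a constant factor. Otherwise we first merge the points with $C_\ell$. If $q\le4$, every point then walks up using \eqref{eq:step}, in total time $\Oh(KL/p+L)=\Oh(R)$.

It remains to treat $4<q<L^2$. Let $r=\lfloor\log_4q\rfloor$ and give $q$ PEs to each point. From level $i$ we move to $J(i)$ if $J(i)-i\le r$, and to $i+1$ otherwise. A move inspects at most $4^r\le q$ candidates and takes constant time.

The levels $\ell,\dots,h-1$ are a suffix of the preorder, so they form $\Oh(\log L)$ disjoint complete subtrees. Only $\Oh(L/r)$ of their nodes have more than $r$ descendants, counting the node itself. Every visited node is a child of such a node or the root of one of the subtrees. Hence there are $\Oh(L/r+\log L)$ moves.

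Afterwards, the PEs of a point share the skipped stretches, each of at most $r$ levels, and walk through them using \eqref{eq:step}. This takes time $\Oh(r+(L+r\log L)/q)$. Since $r=\Oh(\log L)$ and $\log L=\Oh(L/r)$, both parts take time $\Oh(L/\log q)$.
\end{proof}

\subsection{Collapsing the Lower Levels}\label{sec:complete}

The records of the unfinished blocks on level $\ell$ are spread over $\Theta(\ell)$ smaller blocks. Merging these one after the other with Lemma~\ref{lem:prim} would be too slow. We merge most of them all at once and use the samples for the rest.

\begin{lemma}\label{lem:complete}
For $n_\ell-2\le j\le n_\ell$, the block $B=B_{\ell,j}$ of the current slot contents can be computed in time $\Oh(\tau(K,p))$ on a CRCW PRAM and $\Oh(\tau(K,p)+\log\ell)$ on a CREW PRAM.
\end{lemma}

\begin{proof}
Each own block of $C_0,\dots,C_{\ell-1}$ spans an aligned range of fewer than $K$ slots. This range is inside or disjoint from that of $B$, and in the first case we call the block a \emph{piece}. By \eqref{eq:partition} and Invariant~3, every record of $B$ is in exactly one piece.

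Let $W_i$ be the sorted array of all entries of $C_0,\dots,C_i$, each listed once. It is the disjoint union of $C_i$ and the own blocks of $C_0,\dots,C_{i-1}$, and has length $\Oh(2^i)$. We annotate each $y\in W_i$ with three numbers: its position $\pi_i(y)$ in $C_i$, the sum $\rho(y)$ of its positions in the pieces of levels $\le i$, and the maximum $v(y)$ of the values at these positions. Given $W_{\ell-1}$, each endpoint $y$ from a slot of $B$ writes itself to index $\rho(y)$ of $B$ with value $v(y)$. So it suffices to build $W_{\ell-1}$.

\emph{Direct construction of $W_i$.} Merge all $\Oh(\ell^2)$ pairs among $C_i$ and the own blocks of $C_0,\dots,C_i$ in parallel. The index of $y$ in $W_i$ and $\rho(y)$ are then sums of $\Oh(\ell)$ known numbers of $\Oh(\ell)$ bits, and $v(y)$ is a maximum of $\Oh(\ell)$ numbers.

If $q\ge\ell^4$, we do this for $i=\ell-1$. Each merge gets $\Omega(K\sqrt q)$ PEs and each entry gets $\Omega(q)$ PEs. On a CRCW PRAM the sums take time $\Oh(\log(\ell/\log q))=\Oh(\tau(K,p))$ by Lemma~\ref{lem:sum}, and the maxima take constant time by comparing all pairs. On a CREW PRAM both take time $\Oh(\log\ell)$.

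If $q<\ell^4$, then $\tau(K,p)=\Theta(K/p+\log\ell)$. We construct $W_i$ directly for $i=\max\{0,\ell-1-\lceil2\log\ell\rceil\}$, using binary trees for sums and maxima. The merges have total size $\Oh(\ell^22^i)=\Oh(K)$, so this takes time $\Oh(K/p+\log\ell)$. Then we perform the following step $\Oh(\log\ell)$ times.

\emph{From $W_i$ to $W_{i+1}$.} The array $W_i$ contains exactly every fourth entry of $C_{i+1}$, and we have to insert the others. Entry $y$ at index $u$ of $W_i$ finds $e=\pi_{i+1}(y)$ by \eqref{eq:step} and moves to index $u+e-\lfloor e/4\rfloor$. At most three entries of $C_{i+1}$ lie between $y$ and its successor in $W_i$, and they directly follow position $e$. Entry $y$ writes them behind itself, with its own numbers $\rho$ and $v$. These numbers are correct, since all entries of the pieces of levels $\le i$ are in $W_i$. A dummy at index $0$ treats the beginning of the array. Finally, every entry adds the contribution of the pieces of level $i+1$, using the positions stored in $C_{i+1}$.

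The step takes time $\Oh(2^i/p+1)$ with exclusive writes, so all steps together take time $\Oh(K/p+\log\ell)$.
\end{proof}

\subsection{The Query and Append Algorithms}\label{sec:ops}

\paragraph{Query.}
Lemma~\ref{lem:locate} gives the positions of the points in $C_\ell,\dots,C_h$, and hence in the own blocks of these catalogs. By \eqref{eq:partition}, all other records are in the five blocks $B_{\ell,j}$ with $n_\ell-4\le j\le n_\ell$. Two of them are stored, and Lemma~\ref{lem:complete} provides the other three. We merge the points with these five blocks. For each point we return the values at its positions in all $\Oh(L)$ blocks. Every record is in exactly one of these blocks, so the output is as required.

\paragraph{Append.}
Let $s=\lceil n/K\rceil$. We put the run into the slots from $sK$ on and advance the clock to $n'=(s+6)K$. All other new slots stay empty, so Invariant~3 holds. We restore the other invariants in three steps.

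First, we provide the blocks of level $\ell$. The unfinished blocks $B_{\ell,j}$ with $j<s$ come from Lemma~\ref{lem:complete}. The endpoints of a run are already sorted. So they form $B_{\ell,s}$, where a left endpoint has its slot as value and a right endpoint has value $-1$. The later blocks are empty.

Second, we move the clock to $sK$ and then six times by $K$, looking only at the levels $\ge\ell$. No such move passes over a multiple of $2^i$ for $i\ge\ell$. In each move we extend the unfinished catalogs of levels $\ge\ell$ and the unfinished blocks of levels $>\ell$ by at most $20K$ entries each, using Lemma~\ref{lem:search}(b). Values and jump pointers take constant time per entry. All inputs were finished before the move, so the $L$ levels are independent and share the PEs equally. If $q\ge L^2$, a move takes time $\Oh(\tau(K,p))$. Otherwise it takes time $\Oh(KL/p+\log\log K)$. This is $\Oh(R)$ as well, because $\log\log K=\Oh(\tau(K,p)+\log\log q)$ and $\log q\le2\log L$.

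Third, we write the levels $i<\ell$ from scratch. Let $n'_i=n'/2^i$, an even integer for these $i$. Invariant~2 requires nothing. The blocks of Invariant~1 begin at slots $\ge n'-9K/2\ge(s+1)K$, so they are empty. Therefore $C_{i,n'_i}$ and $C_{i,n'_i+1}$ have no own entries, and they have the same parent. By induction both consist of every $4^{\ell-i}$-th entry of $C_{\ell,n'_\ell}$. We copy these $\Oh(K)$ entries for all levels simultaneously. Entry $u$ has position $u$ in the sample. As its jump pointer we take its exact position on level $J(i)$. This is $4^{J(i)-i}u$ if $J(i)\le\ell$. For $J(i)>\ell$ we get all such positions from one application of Lemma~\ref{lem:locate} to the entries of $C_{\ell,n'_\ell}$.

Every step stays within the claimed time, and only Lemma~\ref{lem:complete} uses concurrent writes. This proves Theorem~\ref{thm:journal}.

\section{Bulk Updates}\label{sec:bulk}

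We add the sentinels $\pm\infty$ to the stored set $S$. A \emph{gap} of $S$ is an interval $[a,b)$ between consecutive elements. It covers query points in the same way as a record. Every query point other than $(-\infty)^-$ and $(+\infty)^+$ is covered by exactly one gap, and we disregard these two points.

A \emph{batch} is an array of finite keys $x_1\le\dots\le x_k$, each labeled search, insert or delete. Equal keys have equal labels. Every operation reports the gap that contained its key before the batch, which gives membership, predecessor and successor. Inserting a present key or deleting an absent key has no effect.

\begin{theorem}\label{thm:main}
There is a deterministic data structure that stores $S$ in $\Oh(|S|)$ words and executes any batch of $k$ operations in worst case time $\Oh(T(m,k,p))$ on a CRCW PRAM and $\Oh(T(m,k,p)+\log k)$ on a CREW PRAM, where $m=\max\{|S|,k\}$. A batch uses $\Oh(m+p)$ temporary words.
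\end{theorem}

Both bounds are optimal by Theorem~\ref{thm:lower}. With $p=\lceil k\log\frac mk/(\log\frac mk+\log\log k)\rceil$, the CRCW algorithm takes time $\Oh(\log\frac mk+\log\log k)$ and performs $\Oh(k\log\frac mk)$ work. Without deletions, we get this time and work with exclusive writes too:

\begin{theorem}\label{thm:insert}
Suppose the set is initially empty and every batch consists only of searches or only of insertions of distinct keys. Let $m$ be the maximum of $k$ and the number of insertions so far. Then a batch takes worst case time $\Oh(T(m,k,p)+\log\log k)$ on a CREW PRAM.
\end{theorem}

\subsection{Representing a Set}

A \emph{base} for a set $S_0$ is a sorted array of length at most $c|S_0|$ that lists exactly the elements of $S_0$, possibly with repetitions. We compare an entry $y$ with points as $y^+$. The position of a query point in the base then gives its gap.

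Each record of a journal has a flag, \emph{live} or \emph{dead}, which we store with its two keys in an array indexed by slots. A journal \emph{leads from $S_0$ to $S_1$} if:
\begin{enumerate}
\item[(i)] Every live record is a gap of $S_1$.
\item[(ii)] If some record covers a query point, then the newest such record is live and the others are dead.
\item[(iii)] If no record covers a query point, then it has the same gap in $S_0$ and $S_1$.
\end{enumerate}
The data structure consists of a base $A$ for some set $S_0$, a \emph{frozen} journal $F$ leading from $S_0$ to some $S_1$, and an \emph{active} journal $D$ leading from $S_1$ to $S$.

\begin{lemma}\label{lem:rebuild}
Let $A$ be a base for $S_0$, and let the block $B$ contain all records of a journal leading from $S_0$ to $S_1$. Then a base for $S_1$ can be built in steps that consume the next $K$ of the $|A|+|B|$ entries, where $K$ may vary. A step takes time $\Oh(\tau(K,p))$ on a CRCW PRAM and $\Oh(K/p+\log K)$ on a CREW PRAM.
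\end{lemma}

\begin{proof}
Produce the next $K$ entries of the merge of $A$ and $B$ by Lemma~\ref{lem:search}(b). Mark the left endpoints of live records. Mark an entry $y$ of $A$ if it is the last copy of its key and $B$ has value $-1$ at $y^+$. By (i)--(iii), this marks one entry for the left end of each gap of $S_1$, one entry for $+\infty$, and nothing else. Compact the $K$ entries and append the resulting keys to the output.
\end{proof}

\subsection{Executing a Batch}

Let $K=2^\ell$ be the least power of two that is at least $2k$. For now, assume that both journals have height $h\ge\ell$ with $2^h=\Theta(m)$, that their clocks have room, and that $|A|=\Theta(m)$.

\paragraph{Search Phase.}
Let $z_{2i-1}=x_i^-$ and $z_{2i}=x_i^+$, except that $z_{2i-1}=x_i^+$ if $x_i=x_{i-1}$. These points are sorted. We run \texttt{Query} on $D$ and $F$ and apply Lemma~\ref{lem:search}(a) to $A$. By (ii), at most one field per point and journal names a live record, so it can report itself without a write conflict. The gap $[a_j,b_j)$ of $z_j$ in $S$ is the live record found in $D$, if there is one. Otherwise it is the live record found in $F$, and if there is none either, it is the gap found in $A$. This answers the batch. It also tells us which $x_i$ belong to the new set $S'$.

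\paragraph{Update Phase.}
We compute the gap $[\alpha_j,\beta_j)$ of $z_j$ in $S'$. Clearly $\alpha_1=a_1$. For $j>1$ there are two cases.
\begin{itemize}
\item If $z_{j-1}=x^-$ and $z_j=x^+$ for some $x$, then $\alpha_j=x$ if $x\in S'$, and $\alpha_j=\alpha_{j-1}$ otherwise.
\item In all other cases $S$ and $S'$ agree between $z_{j-1}$ and $z_j$. So $\alpha_j=a_j$ if $a_j\ne a_{j-1}$, and $\alpha_j=\alpha_{j-1}$ otherwise.
\end{itemize}
Thus one filling gives all $\alpha_j$. Symmetrically, one filling gives all $\beta_j$.

We form a run of $2k$ records. Record $j$ is $[\alpha_j,\beta_j)$ and live if $j=1$ or $\alpha_j\ne\alpha_{j-1}$. Otherwise it is $[\beta_j,\beta_j)$, which covers no query point, and dead. Each record of $D$ that was the answer for some $z_j$ is flagged dead by the first such $j$. Then we \texttt{Append} the run to $D$.

To see that $D$ now leads from $S_1$ to $S'$, call a gap of $S$ or $S'$ \emph{touched} if it covers some $z_j$. An untouched gap $[a,b)$ has no key of the batch in $[a,b]$. So $S$ and $S'$ have the same untouched gaps, and their touched gaps cover the same query points. The records we flagged dead are exactly the live records of $D$ that are touched gaps of $S$. The new live records are exactly the touched gaps of $S'$, each once. Hence (i)--(iii) are preserved.

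By Theorem~\ref{thm:journal} and Lemmas~\ref{lem:prim} and~\ref{lem:search}, both phases take the time claimed in Theorem~\ref{thm:main}.

\subsection{Rebuilding}

We divide the batches into \emph{epochs}. At the start of an epoch $D$ is empty, so $S_1=S$. Let $N$ be the largest power of two (possibly less than $1$) with $N\le|A|/(8c)$. Then
\[
|S_0|/(16c)<N\le|S_0|/8 .
\]
The height $h$ of $D$ is given by $2^h=\Gamma N$, where $\Gamma\ge16c$ is a fixed power of two. A batch is \emph{small} if $K\le N$, and \emph{large} otherwise.

\paragraph{Small Batches.}
A small batch is executed as described above. The epoch ends as soon as the values $K$ of its batches add up to at least $N$. Their sum is less than $2N$. So the epoch has fewer than $N$ updates, and the clock of $D$ stays below $14N\le2^h$. In particular, $B_{h,0}$ spans all records of $D$.

We claim that $|S_0|/2\le|S_1|\le2|S_0|$ in every epoch. If this holds, then $|S|$ differs from $|S_1|$ by at most $|S_0|/8\le|S_1|/4$ during the epoch. The next epoch will use $S_1$ and the final $S$ in the roles of $S_0$ and $S_1$, so the claim follows by induction. It also follows that $N=\Theta(|S|)$ and that consecutive values of $N$ differ by a factor of at most $4c$. Therefore the height $h_F$ of $F$ satisfies $2^{h_F}=\Theta(|S|)$ and $K\le2^{h_F-1}$.

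Each small batch additionally performs $\gamma$ steps of background work, for a constant $\gamma$. While the clock of $F$ is below $3\cdot2^{h_F}$, a step appends an empty run to $F$ with parameter $\ell$. The clock thus stays below $7\cdot2^{h_F}$. Once it has reached $3\cdot2^{h_F}$, Invariant~1 says that $B_{h_F,0}$ is stored. The remaining steps are those of Lemma~\ref{lem:rebuild} for $A$ and this block. Altogether $\Oh(N)$ clock ticks and entries have to be processed, and every step but the last processes at least $K$ of them. For large enough $\gamma$, a base for $S_1$ is therefore ready when the epoch ends.

At that moment the new base replaces $A$, the journal $D$ replaces $F$, and we create a new $D$. Creating it takes time $\Oh(1+h/p)=\Oh(R)$, since $h=\Oh(KL)$.

\paragraph{Large Batches.}
Here $|S|=\Oh(k)$, and we rebuild everything at once. For each of $F$ and $D$, the block $B_{h,0}$ of its top level $h$ is stored or is provided by Lemma~\ref{lem:complete} with $\ell=h$. Two applications of Lemma~\ref{lem:rebuild}, each in a single step, give a base for $S$. We search in this base and compute the run of the update phase. The run is the only block of a journal leading from $S$ to $S'$, so a third application gives a base for $S'$. We start a new epoch with this base and two empty journals of equal height, so that $S_0=S_1=S'$. The empty set is initialized in the same way.

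All arrays involved have length $\Oh(k)$. The time is $\Oh(\tau(k,p))$ on a CRCW PRAM and $\Oh(k/p+\log k)$ on a CREW PRAM.

Between batches we store two journals and at most two bases, all of size $\Oh(|S|)$. This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Insertions Only.}
On a CREW PRAM, the term $\log k$ comes only from filling and compaction. Under the assumptions of Theorem~\ref{thm:insert} we can avoid both. A batch of searches skips the update phase and, if it is small, the background work. It does not count towards the end of the epoch. In a batch of insertions, $\alpha_{2i}=x_i$ and $\alpha_{2i-1}\in\{a_{2i-1},x_{i-1}\}$, and symmetrically for $\beta$. So no filling is needed.

Without deletions, both keys of every record stay in the set. In Lemma~\ref{lem:rebuild} we can therefore keep the keys of all entries, and a step takes time $\Oh(\tau(K,p))$. A base that reflects $t$ insertions then has length exactly $4t+2$. The analysis of the epochs applies with $c=4$ and with $t+2$ in place of the size of the set. The only remaining overhead is the term $\log\ell=\Oh(\log\log k)$ of Lemma~\ref{lem:complete}. This proves Theorem~\ref{thm:insert}.

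\section{Lower Bounds}\label{sec:lower}

The following bounds are direct consequences of known ones. In the parallel comparison model \cite{Val}, a step consists of $p$ comparisons and all other computation is free. Lower bounds in this model apply to every PRAM considered here.

\begin{theorem}\label{thm:lower}
Let $1\le k\le m$ and $p\ge1$.
\begin{enumerate}
\item[(a)] In the parallel comparison model, a batch of $k$ searches in a set of $m$ keys needs $\Omega(T(m,k,p))$ steps. This holds even for a static set with free preprocessing, and for the expected time of randomized algorithms that never err.
\item[(b)] For every deterministic comparison based data structure on a CREW PRAM, some batch of $k$ operations on a set of at most $m$ keys needs time $\Omega(T(m,k,p)+\log k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose one of the $\binom{m+k}k\ge(1+m/k)^k$ interleavings of the batch with the set uniformly at random, with all keys distinct. The answers determine the interleaving. Only comparisons between the batch and the set give information. If $x_i$ takes part in $p_i$ of them in some step, then this step has at most $\prod_i(1+p_i)\le(1+p/k)^k$ outcomes. So the average number of steps of any decision tree is at least $\ln(1+m/k)/\ln(1+p/k)$. This dominates the first two terms of $T$ up to a constant factor.

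For the third term, let $m-k$ keys of the set exceed all other keys. The batch then has to merge two lists of length $k$. By Azar \cite{Azar}, this takes $\Omega(\log(\log k/\log(2+p/k)))$ steps, also for randomized algorithms.

(b) Store $\{2,4,\dots,2m\}$. Given bits $e_1,\dots,e_k$, delete the keys $2i+e_i$ in one batch. Then execute a batch of $k$ searches that includes the key $0$. The successor of $0$ exceeds $2k$ iff all bits are zero. Computing the OR of $k$ bits takes time $\Omega(\log k)$ on a CREW PRAM with any number of PEs \cite{CDR}, so one of the two batches takes this long. Together with (a), this gives the claim.
\end{proof}

\section{Operations on Two Sets}\label{sec:two}

\begin{theorem}
Let $U$ and $V$ be stored as in Theorem~\ref{thm:main}, and let $k=\min\{|U|,|V|\}$ and $m=\max\{|U|,|V|\}$. A data structure for any one of $U\cup V$, $U\cap V$, $U\setminus V$, $V\setminus U$ and $U\bigtriangleup V$ can be computed in time $\Oh(T(m,k,p))$ on a CRCW PRAM and $\Oh(T(m,k,p)+\log k)$ on a CREW PRAM. The operands may be consumed.
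\end{theorem}

The length of the base of a set is within a constant factor of its size. Let $U$ be the operand with the shorter base, so that $|U|=\Theta(k)$. As for a large batch, we compute a base for the current contents of $U$. Without the sentinels, this is a sorted array $I$ of $\Oh(k)$ keys. We may use it as a batch, because batches may contain repetitions.

\paragraph{Union and Difference $V\setminus U$.}
We insert $I$ into $V$ or delete $I$ from $V$, respectively.

\paragraph{Intersection and Difference $U\setminus V$.}
We search for $I$ in $V$ and mark one copy of each key that was found, or of each key that was not found, respectively. We add marked sentinels and compact. The result is the base of a new data structure.

\paragraph{Symmetric Difference.}
We search for $I$ in $V$. A second batch then deletes the keys that were found and inserts the others.

\medskip
Each case uses at most two batches and one further compaction of length $\Oh(k)$, so the theorem follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:prim}.

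\end{document}
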